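# The polytope of pointed pseudo-triangulations from one volume inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rote, Santos and Streinu proved that the pointed non-crossing graphs on a planar point set are the faces of a simple polyhedron. We give a short, self-contained proof. We observe that the right-hand side of their system of inequalities, paired with a self-stress, is six times the volume under the Maxwell lifting of that stress. A maximum principle gives the sign of this volume, and the sign determines all faces at once. The proof needs no geodesic paths, no construction of flips, no connectivity of the flip graph and no four-point determinant identity.

## 1. Introduction

### The theorem

Let $P=\{p_1,\dots,p_n\}\subset\mathbb R^2$, $n\ge3$, have no three points collinear. A *graph* on $P$ is a set of straight edges $ij=p_ip_j$. It is *pointed* if at every vertex there is an angle larger than $\pi$ that contains no edge. We call a graph *admissible* if it is pointed and non-crossing. Subgraphs of admissible graphs are admissible.

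A *pointed pseudo-triangulation* is an admissible graph that subdivides $\operatorname{conv}P$, using all points of $P$, into simple polygons with exactly three convex corners each. The edges of $\operatorname{conv}P$ are *hull edges*, and $b$ is their number. All other edges are *interior*.

A *motion* is a vector $v=(v_1,\dots,v_n)\in(\mathbb R^2)^n$. Its *strain vector* $\delta(v)\in\mathbb R^{\binom n2}$ has entries
$$\delta_{ij}(v)=\langle p_i-p_j,\,v_i-v_j\rangle .$$
Let $J$ be the counterclockwise rotation by $\pi/2$. The *trivial* motions $v_i=c+tJp_i$ form a three-dimensional space on which $\delta$ vanishes. Fix any linear complement $V$ of this space, so that $\dim V=2n-3$. The normalization used in [RSS03] is one such choice.

Write $[p,q,r]=\det(q-p,r-p)$. Choose a point $o$ that lies on no line through two points of $P$, and put
$$f_{ij}=[p_i,p_j,o]^2,\qquad \bar X=\{v\in V:\ \delta_{ij}(v)\ge f_{ij}\text{ for all } ij\}.$$
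An edge is *tight* at a point, or on a face, of $\bar X$ if its inequality holds there with equality. Faces are always nonempty.

**Theorem** (Rote, Santos and Streinu [RSS03, Theorem 3.1]). *$\bar X$ is a simple polyhedron of dimension $2n-3$ with the following properties.*

1. *Sending a face to its graph of tight edges is an isomorphism from the face poset of $\bar X$ to the opposite of the poset of admissible graphs. In particular:*
   - *(a) Vertices correspond to pointed pseudo-triangulations.*
   - *(b) Bounded edges correspond to pointed pseudo-triangulations with one interior edge removed. Each such graph lies in exactly two pointed pseudo-triangulations, which are said to differ by a flip.*
   - *(c) Unbounded edges (extreme rays) correspond to pointed pseudo-triangulations with one hull edge removed.*
2. *The face $X$ on which all hull edges are tight is a polytope of dimension $2n-b-3$. It contains all vertices and is the unique maximal bounded face. Its 1-skeleton is the flip graph.*

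### Previous proofs

The proof in [RSS03] has a combinatorial half and an algebraic half.

The combinatorial half uses geodesic paths to show that every admissible graph extends to a pointed pseudo-triangulation and that every interior edge has a unique flip. It then shows by induction that the flip graph is connected (Lemmas 2.1 and 2.2 there). These facts are due to Pocchiola and Vegter [PV96], Streinu [Str05], and Brönnimann, Kettner, Pocchiola and Snoeyink [BKPS06].

The algebraic half reduces the validity of $f$ to four-point sets, analyses the polyhedron of four points, and proves an identity for a sum of six ratios of determinants (Lemma 3.6 through Lemma 3.10). This shows that every vertex is a pointed pseudo-triangulation. The converse follows by walking through the flip graph, an argument the authors call "somewhat indirect" (Lemma 3.5).

Orden and Santos [OS05] extend the theorem to all non-crossing graphs by the same method. See also the survey [RSS08]. I know of no earlier proof that avoids the flip graph.

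### What is new

The theorem and the polyhedron are those of [RSS03]. The contribution is a proof in which one inequality, Lemma 1, replaces both halves. Applied to four points, it shows that tight graphs are admissible. Applied to a separating hyperplane, it shows that every admissible graph is a tight graph. The extension property, the existence and uniqueness of flips, and the connectivity of the flip graph become consequences.

The lifting of a stress is due to Maxwell [Max64]; see [KMMS23] for a recent treatment that allows crossing edges. The idea of combining linear duality with an inspection of the highest points of the lifting comes from Connelly, Demaine and Rote [CDR03] and, for pointed graphs, from Streinu [Str05]. They used it for the homogeneous system $\delta(v)\ge0$. The new step is the volume formula (2) below, which makes this idea work for $\delta(v)\ge f$. We retain from [RSS03] the four-point stress, the rigidity of the convex hull and an angle count, and prove each of them here.

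We assume only textbook facts: separation of convex sets, Carathéodory's theorem, the basic face structure of polyhedra, Euler's formula, and the fact that the faces of a 2-connected plane graph are bounded by cycles.

## 2. The inequality

A *stress* is a vector $w=(w_{ij})\in\mathbb R^{\binom n2}$, with $w_{ji}=w_{ij}$, such that
$$\sum_{j\ne i}w_{ij}(p_j-p_i)=0\qquad\text{for every } i. \tag{1}$$
Since $w\cdot\delta(v)=\sum_i\big\langle v_i,\sum_{j\ne i} w_{ij}(p_i-p_j)\big\rangle$, the stresses are exactly the vectors orthogonal to all strain vectors. An edge is *negative* if $w_{ij}<0$.

**Lemma 1.** *If the negative edges of a nonzero stress $w$ form an admissible graph, then $w\cdot f<0$.*

*Proof.* **Step 1: $w\cdot f$ is a volume.** Let $\Delta_{ij}$ be the triangle $op_ip_j$, and let
$$\ell_{ij}(z)=\operatorname{sign}[p_i,p_j,o]\cdot[p_i,p_j,z].$$
This affine function vanishes on the edge $ij$ and equals $\sqrt{f_{ij}}$ at $o$. Its integral over $\Delta_{ij}$ is the volume of a tetrahedron with base area $\frac12\sqrt{f_{ij}}$ and height $\sqrt{f_{ij}}$, namely $f_{ij}/6$.

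The lines through pairs of points of $P\cup\{o\}$ cut the plane into open cells. On these cells define
$$h(z)=\sum_{ij\,:\;z\in\Delta_{ij}}w_{ij}\,\ell_{ij}(z).$$
The function $h$ is affine on each cell, has bounded support, and satisfies
$$w\cdot f=6\int_{\mathbb R^2}h. \tag{2}$$

**Step 2: $h$ bends only along the edges.** The affine formulas for $h$ on two adjacent cells can differ only if their common side lies on a segment $op_i$ or on an edge $ij$.

On crossing $op_i$, we leave the triangles $\Delta_{ij}$ on one side of it and enter those on the other. The side on which $\Delta_{ij}$ lies is given by $\operatorname{sign}[p_i,p_j,o]$. So, by (1), the formula changes by
$$\pm\sum_{j\ne i} w_{ij}[p_i,p_j,z]=\pm\det\Big(\sum_{j\ne i} w_{ij}(p_j-p_i),\ z-p_i\Big)=0.$$

On crossing the edge $ij$, only the term $w_{ij}\ell_{ij}$ appears or disappears. On the two cells we therefore have
$$h=(\text{one affine function})+w_{ij}\max(\ell_{ij},0). \tag{3}$$

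Thus the formulas of adjacent cells agree on their closed common side, and $h$ extends continuously to the plane. By (3), $h\not\equiv0$, because $w\neq0$.

Moreover, *$h$ is convex on the closure of any open convex set $U$ that meets no negative edge*. Indeed, by (3) the slope of $h$ never decreases along a generic segment in $U$. Convexity on all other segments in $\overline U$ follows by continuity.

**Step 3: $h\le0$.** Suppose that $M=\max h>0$. Let $z$ be a point of the compact set $\{h=M\}$ farthest from $o$.

The negative edges through $z$ lie in a closed half-plane with $z$ on its boundary. If $z\in P$, this holds by pointedness. If $z\notin P$, there is at most one such edge, since negative edges do not cross. Hence some small open half-disc centred at $z$ meets no negative edge.

By Step 2, $h$ is convex on the diameter of this half-disc. It attains its maximum at the midpoint $z$, so it equals $M$ at both endpoints. One of these endpoints is farther from $o$ than $z$, a contradiction.

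So $h$ is continuous, nonpositive and not identically zero. Now (2) gives $w\cdot f<0$. ∎

## 3. The tight graphs

**Proposition 2.** *A graph is the set of tight edges of some point of $\bar X$ if and only if it is admissible.*

*Proof.* **Tight graphs are admissible.** Suppose that the tight graph of $v\in\bar X$ is not admissible. A non-pointed vertex lies in the convex hull of its neighbours, and hence inside a triangle spanned by three of them. So the tight graph contains either the two diagonals of a convex quadrilateral, or the three edges joining a point inside a triangle to its corners.

Take a nonzero affine dependence $\sum\alpha_ip_i=0$, $\sum\alpha_i=0$, supported on these four points. Its signs are $(+,-,+,-)$ around the quadrilateral. For the triangle, the inner point has one sign and the corners have the other. Put $w_{ij}=\alpha_i\alpha_j$ in the first case and $w_{ij}=-\alpha_i\alpha_j$ in the second. This is a stress, since $\sum_j\alpha_j(p_j-p_i)=0$.

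The negative edges of $w$ form the quadrilateral or the triangle, which is admissible. Its positive edges are tight at $v$. By Lemma 1,
$$0<-w\cdot f=w\cdot(\delta(v)-f)\le0,$$
a contradiction.

**Admissible graphs are tight graphs.** Let $G$ be admissible. We must show that the two nonempty convex sets
$$A=\{\delta(v)-f:\ v\in V\},\qquad C=\{s:\ s_{ij}=0\text{ for }ij\in G,\ \ s_{ij}>0\text{ for }ij\notin G\}$$
meet. If they do not, there is $w\neq0$ with $w\cdot x\le w\cdot s$ for all $x\in A$ and $s\in C$.

A linear function bounded above on the affine space $A$ is constant on it. Hence $w$ is a stress, and $-w\cdot f\le w\cdot s$ for all $s\in C$. Letting one coordinate of $s$ tend to infinity shows that $w_{ij}\ge0$ for $ij\notin G$. So the negative edges of $w$ lie in $G$ and form an admissible graph. Letting $s\to0$ gives $w\cdot f\ge0$, contradicting Lemma 1. ∎

## 4. Reading off the theorem

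To identify the bounded faces we need one elementary fact, which is part of [RSS03, Lemma 3.2].

**Lemma 3.** *If $\delta(v)\ge0$, with equality on all hull edges, then $v$ is trivial.*

*Proof.* Number the hull vertices $p_1,\dots,p_b$ counterclockwise, with indices modulo $b$, and put $e_k=p_{k+1}-p_k$. By hypothesis $v_{k+1}-v_k=t_kJe_k$ for some real numbers $t_k$. Then
$$0\le\delta_{k-1,k+1}(v)=(t_{k-1}-t_k)\det(e_{k-1},e_k).$$
The determinants are positive, so $t_{k-1}\geq t_k$ all around the cycle, and all $t_k$ are equal. After subtracting a trivial motion, we may therefore assume $v_1=\dots=v_b=0$.

For an interior point $p_i$ we now have $\langle p_i,v_i\rangle\ge\langle p_k,v_i\rangle$ for all $k\le b$. So the linear function $\langle\,\cdot\,,v_i\rangle$ attains its maximum over $\operatorname{conv}P$ at an interior point, and $v_i=0$. ∎

*Proof of the Theorem.*

**Faces, dimension and simplicity.** The faces of any polyhedron correspond, with inclusion reversed, to the sets of inequalities that are tight at its points. So Proposition 2 gives the isomorphism in part 1.

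The empty graph is admissible, so $\bar X$ has interior points in $V$ and has dimension $2n-3$. Adding the edges of an admissible graph $G$ one at a time passes each time from a face to one of its facets. Hence the face of $G$ has dimension
$$2n-3-|G|. \tag{4}$$

By Lemma 3, $\bar X$ contains no line, so its minimal faces are vertices. Thus the maximal admissible graphs are exactly the admissible graphs with $2n-3$ edges. Facets correspond to single edges, so every vertex lies on exactly $2n-3$ facets, and $\bar X$ is simple.

**Vertices.** Suppose that an admissible graph $T$ subdivides $\operatorname{conv}P$ into simple polygons, using all points of $P$. By Euler's formula there are $|T|-n+1$ polygons. Of the $2|T|$ angles of $T$, exactly $n$ are reflex, and the others are the convex corners of the polygons. Writing $c(Q)\ge3$ for the number of convex corners of a polygon $Q$, we get
$$\sum_Q\big(c(Q)-3\big)=(2|T|-n)-3(|T|-n+1)=2n-3-|T|. \tag{5}$$
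In particular, a pointed pseudo-triangulation has $2n-3$ edges, so it corresponds to a vertex.

Conversely, let $T$ be the graph of a vertex. It contains all hull edges, because it is maximal and adding a hull edge preserves admissibility.

It is also 2-connected. Otherwise it would be a union of two graphs on $n_1,n_2\ge2$ points with $n_1+n_2=n+1$. These have at most $2n_1-3$ and $2n_2-3$ edges, by (4) applied to the smaller point sets (or trivially, for two points). This would give $|T|\le 2n-4$.

Hence $T$ subdivides $\operatorname{conv}P$ into simple polygons. By (5), each of them has three convex corners. This proves (a).

**The bounded face.** The hull edges form an admissible graph, and its face $X$ has dimension $2n-3-b$ by (4). By Lemma 3, $X$ contains no ray, so it is bounded. We have just seen that it contains every vertex. It therefore contains every bounded face.

**Edges.** By (4), the edges of $\bar X$ correspond to the graphs $T\setminus\{e\}$, where $T$ is a pointed pseudo-triangulation and $e\in T$.

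- If $e$ is interior, this edge of $\bar X$ lies in $X$, so it is bounded and has two vertices. Thus exactly two pointed pseudo-triangulations contain $T\setminus\{e\}$.
- If $e$ is a hull edge, this edge of $\bar X$ does not lie in $X$, so it is unbounded.

This proves (b) and (c), and shows that the 1-skeleton of $X$ is the flip graph. ∎

The combinatorial inputs of the original proof now follow. Every admissible graph extends to a pointed pseudo-triangulation, because every face has a vertex. Flips exist and are unique, because a segment has two ends. The flip graph is connected, because it is the graph of a polytope.

## 5. Other right-hand sides

The proof is complete. Sections 3 and 4 use $f$ only through Lemma 1, so formula (2) also gives other valid choices of $f$.

First note that the lifting $h$ of a stress does not depend on $o$. By (3), across the edge $ij$ it is an affine function plus $\frac12w_{ij}\,|[p_i,p_j,z]|$. So the difference of the liftings for two choices of $o$ bends nowhere. It is affine with bounded support, and hence zero.

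**The choices of Rote, Santos and Streinu.** Theorem 3.9 of [RSS03] allows $f_{ij}=[p_i,p_j,a]\,[p_i,p_j,a']$ for arbitrary points $a,a'$. For a fixed stress $w$, let $R(a,a')$ be the resulting value of $w\cdot f$. By (2) and continuity, $R(a,a)=6\int h$ for every $a$. The function $R$ is symmetric and affine in each argument. With $m=(a+a')/2$, this gives
$$R(a,a')=2R(m,m)-\tfrac12R(a,a)-\tfrac12R(a',a')=6\int h .$$
So Lemma 1 and the Theorem hold for all these choices.

This also explains the identity $\sum w_{ij}f_{ij}=1$ of [RSS03, Lemma 3.10], for which the final section of that paper asks for a deeper reason. The identity says that the lifting of their normalized four-point stress, which is a pyramid, has volume $1/6$. The theorem needs only the sign of this volume.

**Weighted choices.** For any positive continuous function $\rho$ on the plane, put $f^\rho_{ij}=\int_{\Delta_{ij}}\ell_{ij}\,\rho$. Then $w\cdot f^\rho=\int h\rho$, which is negative under the hypothesis of Lemma 1. So the Theorem also holds with $f^\rho$ in place of $f$.
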